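\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bv}{\mathbf{v}_0}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

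\title{Bakry-\'Emery curvature of Markov generators\\ as a spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Bakry-\'Emery curvature of an arbitrary Markov generator at a point is the bottom of the spectrum of a rank one perturbation of a self-adjoint curvature operator. The coupling constant is $-2/(N-n)$, where $n$ is an intrinsic local dimension. This extends the eigenvalue formula of Cushing, Kamtue, Liu and Peyerimhoff beyond locally finite graphs and unifies it with the formula for weighted manifolds. We compute the operator for jump kernels on measurable spaces. For random walks on $\IZ$ with monotone long-range kernels, we determine the optimal dimension for every curvature bound up to a universal factor. The lower estimate holds for all symmetric pure jump L\'evy generators and shows that $CD(0,N)$ with $N<\infty$ forces a finite second moment. This answers a question of Spener, Weber and Zacher and settles their critical case $|j|^{-3}$.
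\end{abstract}

\section{Introduction and statements of results}

Bochner's formula allows one to read off the Ricci curvature of a Riemannian manifold from its Laplacian. Bakry and \'Emery turned this into the curvature-dimension inequality $CD(K,N)$, which makes sense for every Markov generator \cite{BE,BGL}. On graphs it has been studied extensively; see, e.g., \cite{Sch,LY,CLP,GHH}.

Cushing, Kamtue, Liu and Peyerimhoff \cite[Theorem 1.2]{CKLP} proved that the optimal $K$ at a vertex of a locally finite weighted graph is
\begin{equation}\label{eq:old}
\K(N)=\lambda_{\min}\Big(A_\infty-\frac2N\bv\bv^\top\Big),\qquad N\in(0,\infty],
\end{equation}
where the curvature matrix $A_\infty$ is a rescaled Schur complement of $\Gamma_2$. Siconolfi \cite{Sic} independently treated non-weighted graphs with $N=\infty$. The method was later carried over to non-reversible weights \cite{CKLMPS} and to connection graphs \cite{HL}. All of these results require finitely many neighbours. For the fractional Laplacian on the circle, Fontes \cite{Fon} obtains a matrix eigenvalue problem on spaces of trigonometric polynomials. For diffusions, Sturm \cite{Stu} defines a Ricci tensor by minimising $\Gamma_2$ over functions with a given gradient, and analyses it by means of the chain rule.

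In this paper we prove a version of \eqref{eq:old} which needs no local finiteness, reversibility or chain rule. We then turn to long-range jump operators, for which several basic questions were left open in \cite{SWZ1}. We now describe the results in detail.

Let $L$ be a Markov generator on a set $X$, and put
\[
2\Gamma(f,g)=L(fg)-fLg-gLf,\qquad 2\Gamma_2(f,g)=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(g,Lf).
\]
Fix $x\in X$ and a real vector space $\F$ of test functions on which $L$, $\Gamma$ and $\Gamma_2$ are defined at $x$. Unless another argument is shown, $Lf$, $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$ are evaluated at $x$. We have $\Gamma\ge0$, and we assume $\Gamma\not\equiv0$. For $K\in\IR$ and $N\in(-\infty,0)\cup(0,\infty]$, the inequality $CD(K,N)$ reads
\[
\Gamma_2(f)\ge\frac1N(Lf)^2+K\,\Gamma(f)\qquad\text{for all }f\in\F.
\]
The curvature function and the optimal dimension are
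\[
\K(N):=\sup\{K: CD(K,N)\},\qquad \N(K):=\inf\{N\in(0,\infty): CD(K,N)\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\begin{definition}
The \emph{tangent space} $T_x$ is the Hilbert space obtained by completing $\F$, modulo null vectors, in the seminorm $\sqrt{2\Gamma}$. We write $\nabla f\in T_x$ for the class of $f$. The \emph{curvature form} and the \emph{local dimension} are
\begin{align*}
\fa(\xi)&:=\inf\big\{\liminf_j 2\Gamma_2(f_j):\ \nabla f_j\to\xi\big\},\qquad \xi\in T_x,\\
n&:=\sup\big\{\limsup_j (Lf_j)^2:\ \nabla f_j\to0,\ \limsup_j\Gamma_2(f_j)\le1\big\}\in[0,\infty].
\end{align*}
\end{definition}

If $\K(\infty)=-\infty$, then $\K(N)=-\infty$ for all $N>0$. Our main theorem covers every other case.

\begin{theorem}\label{thm:main}
Assume $\K(\infty)>-\infty$. Then $\fa$ is a closed, lower semibounded quadratic form with dense domain $\D=\{\fa<\infty\}$. There is a linear functional $\bv$ on $\D$, continuous in the form norm, with the following properties.
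\begin{itemize}
\item[(i)] Let $N\in(-\infty,0)\cup(n,\infty)\cup\{\infty\}$. Then $\fa-\frac{2}{N-n}\bv(\cdot)^2$ is the form of a self-adjoint operator $A_N$ on $T_x$, and
\[
\K(N)=\min\sigma(A_N).
\]
The coefficient $\frac2{N-n}$ is read as $0$ if $N$ or $n$ is infinite.
\item[(ii)] If $0<N<n$, then $\K(N)=-\infty$. If $0<n<\infty$, then $\K(n)$ equals $\K(\infty)$ when $\bv=0$, and $-\infty$ otherwise.
\end{itemize}
\end{theorem}

We call $A_\infty$ the \emph{curvature operator}. The proof, in Section \ref{sect:reform}, replaces the Schur complement by Simon's regular part of a quadratic form \cite{Sim}. The discarded singular part turns out to carry the number $n$. On a weighted manifold $n$ is the usual dimension, so the shift of $N$ that is built into the definitions in \cite[Section 7]{CKLP} arises automatically. On a graph $n=0$, although $\dim T_x$ is the number of neighbours. This differs from the diffusion case \cite{Stu}, where $N$ is bounded below by $\dim T_x$.

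The next result, proved in Section \ref{sect:shape}, extends \cite[Theorem 1.3 and Proposition 1.4]{CKLP} and gives a formula for the inverse of $\K$.

\begin{theorem}\label{thm:shape}
Assume $\K(\infty)>-\infty$ and $n<\infty$. Let $\rho$ be the spectral measure of $\bv$ with respect to $A_\infty$, defined in \eqref{eq:rho}. Then
\[
\N(K)=n+2\int\frac{\rho(d\lambda)}{\lambda-K}\qquad\text{for all }K\le\K(\infty),
\]
and this is finite for $K<\K(\infty)$. Put $N_1:=\N(\K(\infty))$. On $(n,N_1)$, the function $\K$ is the inverse of $\N$ and is analytic, strictly increasing and strictly concave. For positive $N\ge N_1$ we have $\K(N)=\K(\infty)$.
\end{theorem}

In Section \ref{sect:jump} we compute $A_\infty$ for jump processes. Let $X$ be a measurable space whose points are measurable, and let
\[
Lf(y)=\int(f(z)-f(y))\,p(y,dz),\qquad D(y):=p(y,X)<\infty,\qquad p(y,\{y\})=0.
\]
Write $p_x=p(x,\cdot)$ and $p_x^{(2)}=\int p(y,\cdot)\,p_x(dy)$. We assume that $p_x^{(2)}$ is finite, so that we can take for $\F$ all bounded measurable functions. Lebesgue's decomposition gives a partition $X=\{x\}\sqcup S_1\sqcup S_2$ with $p_x(S_2)=0$ and $p_x^{(2)}\ll p_x$ on $S_1$. These sets replace the combinatorial spheres. For $u\in L^\infty(p_x)$, let $Eu\in L^\infty(p_x^{(2)})$ be the density of $\int u(y)p(y,\cdot)\,p_x(dy)$ with respect to $p_x^{(2)}$. Define
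\begin{align*}
c(y)&:=\frac12\Big(\frac{dp_x^{(2)}}{dp_x}(y)+3D(y)-D(x)\Big),\qquad y\in S_1,\\
\fa_0(u)&:=\int cu^2\,dp_x-2\int_{S_1}u\,Eu\,dp_x^{(2)}-2\int_{S_2}(Eu)^2\,dp_x^{(2)}+\Big(\int u\,dp_x\Big)^2.
\end{align*}

\begin{theorem}\label{thm:jump}
In this setting $T_x=L^2(p_x)$ and $n=0$. We have $\K(\infty)>-\infty$ if and only if $\fa_0$ is lower semibounded, and this holds whenever $D\in L^\infty(p_x)$. If $\fa_0$ is lower semibounded, then it is closable, its closure is $\fa$, and
\[
\K(N)=\min\sigma\Big(A_\infty-\frac2N\mathbf 1\otimes\mathbf 1\Big)\qquad\text{for all }N\ne0 .
\]
\end{theorem}

For locally finite graphs and $N>0$ this is \eqref{eq:old}; see Remark \ref{rem:graph}.

In Section \ref{sect:levy} we estimate the integral in Theorem \ref{thm:shape} for translation invariant generators. Let $\nu\neq0$ be a symmetric measure on $\IR^d\setminus\{0\}$ with $\int\min(1,|a|^2)\,d\nu<\infty$, and let
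\[
L_\nu f(y)=\frac12\int\big(f(y+a)+f(y-a)-2f(y)\big)\,\nu(da).
\]
Here $x=0$, and $\F=C_b^\infty(\IR^d)$ consists of the smooth functions that are bounded together with all their derivatives. If $d=1$ and $\nu=\sum_{j\in\IZ\setminus\{0\}}k(j)\delta_j$, we speak of a \emph{lattice kernel} $k$. It is \emph{monotone} if $k(1)\ge k(2)\ge\cdots$. Put
\[
h(a):=\int\frac{|b|^2}{|a|^2+|b|^2}\,\nu(db),\qquad I(\kappa):=\int\frac{\nu(da)}{h(a)+\kappa}\quad(\kappa\ge0).
\]

\begin{theorem}\label{thm:levy}
For every $L_\nu$ we have $\K(\infty)=0$ and
\[
\N(-\kappa)\ge\tfrac1{12}\,I(\kappa)\qquad\text{for all }\kappa\ge0.
\]
For every monotone lattice kernel we also have $\N(-\kappa)\le136\,I(\kappa)$.
\end{theorem}

Thus, for monotone kernels, the Stieltjes transform of $\rho$ is comparable to the one obtained when $A_\infty$ is replaced by multiplication by $h$. The upper estimate fails for general kernels, because of the sparse examples in \cite{SWZ1}.

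\begin{corollary}\label{cor:levy}
For $L_\nu$ the following hold.
\begin{itemize}
\item[(i)] The local dimension is $0$ if $\nu$ is finite, and $\infty$ otherwise.
\item[(ii)] If $CD(0,N)$ holds for some $N\in(0,\infty)$, then $\int(1+|a|^2)\,d\nu<\infty$. For monotone lattice kernels the converse holds as well.
\item[(iii)] For $k(j)=|j|^{-1-\beta}$ we have, as $N\to\infty$,
\[
\log\frac1{|\K(N)|}\asymp N\quad\text{if }0<\beta<2,\qquad \log\log\frac1{|\K(N)|}\asymp N\quad\text{if }\beta=2.
\]
\end{itemize}
\end{corollary}

Part (i) extends the infinite-dimensionality of the fractional Laplacian \cite{SWZ2} to all symmetric pure jump L\'evy generators of infinite activity. The converse in (ii) is due to Spener, Weber and Zacher \cite{SWZ1}, who also showed that $\N(0)=\infty$ for $\beta<2$; see the recent survey \cite{Zac}. They asked whether a finite second moment is necessary for $\N(0)<\infty$, whether $\N(0)<\infty$ for $\beta=2$, and whether a non-monotone kernel can have positive curvature. By the results above, the answers are yes, no and no. Our last result answers their question about the class of test functions \cite[Section 2]{SWZ1}.

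\begin{proposition}\label{prop:test}
If $L_\nu$ satisfies $CD(K,N)$ on $C_c^\infty(\IR^d)$, then it does so on $C_b^\infty(\IR^d)$. For a lattice kernel, the inequality then holds for every $f:\IZ\to\IR$ with $\sum k|f|<\infty$, provided that also $\sum kf^2<\infty$ when $K\ne0$. Here $\Gamma_2(f)\in[0,\infty]$ is given by \eqref{eq:levyforms}.
\end{proposition}

\section{Spectral reformulation of the curvature}\label{sect:reform}

In this section we prove Theorem \ref{thm:main}. Fix $C\ge1-\K(\infty)$ and put
\[
q(f):=2\Gamma_2(f)+C\|\nabla f\|^2\ge\|\nabla f\|^2 .
\]
Let $\cH$ be the completion of $\F$, modulo null vectors, with respect to $q$. Then $\nabla$ extends to a contraction $\cH\to T_x$. We split $\cH=\cH_r\oplus\cH_s$ orthogonally, with $\cH_s=\ker\nabla$, and write $\phi=\phi_r+\phi_s$ accordingly. The first lemma is Simon's construction \cite{Sim} in our notation.

\begin{lemma}\label{lem:regular}
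The map $\nabla:\cH_r\to\D$ is a bijection, and
\begin{equation}\label{eq:split}
q(\phi)=\fa(\nabla\phi)+C\|\nabla\phi\|^2+q(\phi_s)\qquad\text{for all }\phi\in\cH .
\end{equation}
In particular, $\fa$ is densely defined, lower semibounded and closed.
\end{lemma}

\begin{proof}
Suppose that $\nabla f_j\to\xi$ and $\liminf\Gamma_2(f_j)<\infty$. Pass to a subsequence which realises the lower limit and converges weakly in $\cH$ to some $\phi$. Then $\nabla\phi_r=\nabla\phi=\xi$ and $\liminf q(f_j)\ge q(\phi)\ge q(\phi_r)$. Conversely, every element of $\cH_r$ is a strong limit of test functions. As $\nabla$ is injective on $\cH_r$, it follows that $\D=\nabla\cH_r$ and $\fa(\nabla\phi_r)+C\|\nabla\phi_r\|^2=q(\phi_r)$. This is \eqref{eq:split}. Finally, $\D$ contains $\nabla\F$, and in the form norm it is isometric to the complete space $\cH_r$.
\end{proof}

Let $A_\infty$ be the self-adjoint operator of $\fa$. By \eqref{eq:split} and the density of $\F$ in $\cH$, the inequality $CD(K,\infty)$ is equivalent to $\fa\ge K\|\cdot\|^2$. Hence $\K(\infty)=\min\sigma(A_\infty)$.

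\begin{lemma}\label{lem:n}
We have $n<\infty$ if and only if $f\mapsto Lf$ is $q$-continuous. In that case $L$ extends to $\cH$, and
\begin{equation}\label{eq:n}
n=\sup\{(L\phi)^2:\ \phi\in\cH_s,\ q(\phi)\le2\}.
\end{equation}
\end{lemma}

\begin{proof}
If $L$ is not $q$-continuous, there are $g_j\in\F$ with $Lg_j=1$ and $q(g_j)\to0$. Then $\nabla g_j\to0$ and $\Gamma_2(g_j)\to0$, and the sequences $(tg_j)_j$, $t\in\IR$, show that $n=\infty$.

Let $L$ be $q$-continuous. A sequence as in the definition of $n$ satisfies $\limsup q(f_j)\le2$. So it has a subsequence which realises $\limsup(Lf_j)^2$ and converges weakly to some $\phi\in\cH_s$ with $q(\phi)\le2$. This gives ``$\le$'' in \eqref{eq:n}. Approximating $\phi\in\cH_s$ strongly by test functions gives ``$\ge$''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $n=\infty$. Put $\bv=0$ and take $g_j$ as in the preceding proof. These functions violate $CD(K,N)$ for every $K$ and every $N\in(0,\infty)$. For $N<0$, we apply $CD(K,N)$ to $f-(Lf)g_j\in\ker L$ and let $j\to\infty$, which gives $CD(K,\infty)$. The converse implication is trivial, so $\K(N)=\K(\infty)$. This proves the theorem for $n=\infty$.

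Now let $n<\infty$, and define $\bv(\nabla\phi):=L\phi$ for $\phi\in\cH_r$. This functional is continuous in the form norm. If $n>0$, then by \eqref{eq:n} the minimum of $q$ on $\{\phi\in\cH_s:L\phi=t\}$ is $2t^2/n$. By density and \eqref{eq:split}, $CD(K,N)$ is therefore equivalent to
\begin{equation}\label{eq:reduced}
\fa(\xi)+2\Big(\frac{t^2}{n}-\frac{(\bv(\xi)+t)^2}{N}\Big)\ge K\|\xi\|^2\qquad\text{for all }\xi\in\D,\ t\in\IR.
\end{equation}
If $n=0$, the same holds with $t=0$ and without the term $t^2/n$.

For $0<N<n$, \eqref{eq:reduced} fails at $\xi=0$. For $N=n$, the bracket vanishes if $\bv(\xi)=0$ and is unbounded below in $t$ otherwise. This proves (ii). For $N>n$ or $N<0$, the minimum of the bracket over $t$ is $-\bv(\xi)^2/(N-n)$. Thus
\begin{equation}\label{eq:equiv}
CD(K,N)\iff\fa(\xi)-\frac2{N-n}\bv(\xi)^2\ge K\|\xi\|^2\quad\text{for all }\xi\in\D.
\end{equation}

It remains to show that this form is closed and lower semibounded. By the Riesz theorem, $\bv(\xi)=\langle(A_\infty+C)^{1/2}\xi,\zeta\rangle$ for some $\zeta\in T_x$. With the spectral resolution $P$ of $A_\infty$, set
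\begin{equation}\label{eq:rho}
\rho(d\lambda):=(\lambda+C)\langle P(d\lambda)\zeta,\zeta\rangle .
\end{equation}
If $\bv$ is represented by a vector of $T_x$, this is the usual spectral measure of that vector. For $K<\K(\infty)$, the substitution $\eta=(A_\infty-K)^{1/2}\xi$ gives
\begin{equation}\label{eq:G}
\sup_{0\ne\xi\in\D}\frac{\bv(\xi)^2}{\fa(\xi)-K\|\xi\|^2}
=\big\|(A_\infty+C)^{1/2}(A_\infty-K)^{-1/2}\zeta\big\|^2
=\int\frac{\rho(d\lambda)}{\lambda-K}=:G(K).
\end{equation}
Here $G(K)$ is finite, and $G(K)\to0$ as $K\to-\infty$ by dominated convergence. So $\bv(\cdot)^2$ has relative form bound zero. A perturbation with relative bound less than one of a closed semibounded form is closed and semibounded on the same domain \cite[Theorem X.17]{RS}. Hence $A_N$ exists, and \eqref{eq:equiv} says that $\K(N)=\min\sigma(A_N)$.
\end{proof}

\begin{example}[weighted manifolds]
Let $L=\Delta_g-g(\grad V,\grad\cdot)$ on a Riemannian manifold $(M,g)$, with $\F=C^\infty(M)$. Bochner's formula reads
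\[
\Gamma_2(f)=|\Hess f|^2+(\Ric+\Hess V)(\grad f,\grad f).
\]
Gradient and Hessian at $x$ can be prescribed independently. So $\cH_s$ is the space of Hessians, on which $q=2|\cdot|^2$ and $L$ is the trace, and \eqref{eq:n} gives $n=\dim M$. Identifying $\nabla f$ with $\sqrt2\grad f$, we recover the familiar tensor
\[
A_N=\Ric+\Hess V-\frac{\grad V\otimes\grad V}{N-n}.
\]
\end{example}

\begin{remark}
Lemma \ref{lem:regular} involves only $\Gamma$ and $\Gamma_2$. Suppose that $Lf(x)$ is vector valued and $|Lf|^2\le\mathrm{const}\cdot\Gamma(f)$, as for the connection Laplacians in \cite{HL}. Then $L=B\nabla$ with a bounded operator $B$, and \eqref{eq:split} gives $\K(N)=\min\sigma(A_\infty-\frac2NB^*B)$.
\end{remark}

\section{Properties of the curvature function}\label{sect:shape}

The formula for $\N$ is the classical secular equation of a rank one perturbation.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
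Let $N\in(0,\infty)$ and $K<\K(\infty)$. By Theorem \ref{thm:main}(ii), \eqref{eq:equiv} and \eqref{eq:G},
\begin{equation}\label{eq:secular}
CD(K,N)\iff N\ge n+2G(K).
\end{equation}
The inequality $CD(\K(\infty),N)$ holds if and only if $CD(K,N)$ holds for all $K<\K(\infty)$. So \eqref{eq:secular} extends to $K=\K(\infty)$ by monotone convergence. This proves the formula for $\N$ and the statement for $N\ge N_1$.

If $\rho=0$, the interval $(n,N_1)$ is empty. Otherwise $G$ is analytic on $(-\infty,\K(\infty))$, with $G'>0$, $G''>0$ and $G(-\infty)=0$. Hence $\N$ maps this interval bijectively onto $(n,N_1)$, and its inverse is analytic, strictly increasing and strictly concave. By \eqref{eq:secular}, the inverse is $\K$.
\end{proof}

\section{The curvature operator of a jump kernel}\label{sect:jump}

Throughout this section, $L$ is as in Theorem \ref{thm:jump}. We first show that $\fa_0$ has no singular part, even if the rates $D(y)$ are unbounded. For Schr\"odinger forms on countable graphs, a statement of this kind is \cite[Theorem 2.9]{GKS}.

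\begin{lemma}\label{lem:closable}
If $\fa_0$ is lower semibounded, then it is closable in $L^2(p_x)$.
\end{lemma}

\begin{proof}
For $u,w\in L^\infty(p_x)$ put
\begin{align*}
W(u,w)&:=\int_{S_1}(u\,Ew+w\,Eu)\,dp_x^{(2)}+2\int_{S_2}Eu\,Ew\,dp_x^{(2)},\\
\fb(u,w)&:=\int(c+C)uw\,dp_x-W(u,w).
\end{align*}
The forms $\fb$ and $\fa_0$ differ by a bounded form. So we may choose $C$ with $\fb\ge\|\cdot\|^2$, and it suffices to treat $\fb$. We will use that $c\in L^1(p_x)$ and that $W(u,w)\ge0$ for $u,w\ge0$.

Let $(u_j)$ be a $\fb$-Cauchy sequence with $u_j\to0$ in $L^2(p_x)$, and let $\phi$ be its limit in the abstract completion with respect to $\fb$. We must show that $\phi=0$. The positive and negative parts satisfy $\fb(u_j^+,u_j^-)=-W(u_j^+,u_j^-)\le0$, and therefore $\fb(u_j^+)+\fb(u_j^-)\le\fb(u_j)$. Along a subsequence, $u_j^\pm$ converge weakly to some $\phi_\pm$, and $\phi=\phi_+-\phi_-$.

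Let $w\ge0$ be bounded and put $w_m:=w\mathbf 1_{\{|c|\le m\}}$. Then
\[
\fb(\phi_\pm,w_m)=\lim_j\fb(u_j^\pm,w_m)\le\lim_j\int(c+C)u_j^\pm w_m\,dp_x=0 .
\]
Moreover, $\fb(w-w_m)\le\int_{\{|c|>m\}}|c+C|w^2\,dp_x\to0$ as $m\to\infty$. Hence $\fb(\phi_\pm,w)\le0$. Taking $w=u_j^\pm$ and letting $j\to\infty$, we obtain $\fb(\phi_\pm)\le0$. Thus $\phi_\pm=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Constants do not affect $L$, $\Gamma$ or $\Gamma_2$, so let $f(x)=0$ and put $u:=f|_{S_1}$. Then $2\Gamma(f)=\int u^2\,dp_x$ and $Lf=\int u\,dp_x$. Hence $T_x=L^2(p_x)$, $\nabla f=u$ and $Lf=\langle\mathbf 1,\nabla f\rangle$. The last identity gives $n=0$ and, when $\K(\infty)>-\infty$, also $\bv=\langle\mathbf 1,\cdot\rangle$. By \eqref{eq:square} in the Appendix,
\[
2\Gamma_2(f)=\fa_0(u)+\frac12\int_{S_2}(f-2Eu)^2\,dp_x^{(2)}.
\]
The choice $f=2Eu$ on $S_2$ is admissible, so $\fa_0(u)=\min\{2\Gamma_2(f):\nabla f=u\}$. It follows that $\K(\infty)>-\infty$ if and only if $\fa_0$ is lower semibounded. By \eqref{eq:lower}, this is the case if $D\in L^\infty(p_x)$. It also follows that $\fa$ is the lower semicontinuous envelope of $\fa_0$. By Lemma \ref{lem:closable}, this envelope is the closure of $\fa_0$. Theorem \ref{thm:main} now gives the formula for $\K$.
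\end{proof}

\begin{remark}\label{rem:graph}
On a locally finite graph with rates $p_{yz}$, we take $S_1$ to be the set of neighbours of $x$. In the orthonormal basis $\mathbf 1_y/\sqrt{p_{xy}}$, the vector $\mathbf 1$ has coordinates $\sqrt{p_{xy}}$, and the $(y,y')$-entry of $A_\infty$ is
\[
c(y)\delta_{yy'}+\frac1{\sqrt{p_{xy}p_{xy'}}}\Big(p_{xy}p_{xy'}-p_{xy}p_{yy'}-p_{xy'}p_{y'y}-2\sum_{z}\frac{p_{xy}p_{yz}\,p_{xy'}p_{y'z}}{p^{(2)}_{xz}}\Big),
\]
where $z$ runs over the vertices at distance two. This is the matrix in \cite[Appendix A]{CKLP}.
\end{remark}

\begin{example}[infinite star]
Let $x$ have leaves $y_1,y_2,\dots$, with rates $p_{xy_j}=p_j>0$ and $p_{y_jx}=r_j>0$, where $\sum p_j(1+r_j)<\infty$. Then
\[
A_\infty=\tfrac12\operatorname{diag}\big(3r_j-D(x)\big)+\mathbf 1\otimes\mathbf 1 .
\]
If $r_j\to0$, then $\K(\infty)=-D(x)/2$ is not an eigenvalue. If $r_j\to\infty$, then $A_\infty$ is unbounded. So neither feature of Theorem \ref{thm:main} can be avoided, even on graphs.
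\end{example}

\section{The case of L\'evy generators}\label{sect:levy}

Write $\delta f(a,b):=f(a+b)-f(a)-f(b)+f(0)$. At $x=0$ we have (see the Appendix)
\begin{equation}\label{eq:levyforms}
2\Gamma(f)=\int(f(a)-f(0))^2\,\nu(da),\qquad 4\Gamma_2(f)=\iint\delta f(a,b)^2\,\nu(da)\nu(db).
\end{equation}
Theorem \ref{thm:levy} rests on two comparisons of $\Gamma_2(f)$ with $\int hf^2\,d\nu$.

\begin{lemma}\label{lem:upper}
Let $f(a)=g(|a|^2)$, where $g(0)=0$, $g(s)$ is nondecreasing and $g(s)/s$ is nonincreasing. Then $\Gamma_2(f)\le12\int hf^2\,d\nu$.
\end{lemma}

\begin{proof}
Let $0<|a|\le|b|$ and $t=|a|/|b|$. The assumptions give $(1-t)^2f(b)\le f(a+b)\le(1+t)^2f(b)$. Hence $|\delta f(a,b)|\le3tf(b)+f(a)$, and
\[
\delta f(a,b)^2\le12\big(t^2f(b)^2+f(a)^2\big)\le24\,\frac{|a|^2f(b)^2+|b|^2f(a)^2}{|a|^2+|b|^2}.
\]
The outer terms are symmetric in $a$ and $b$, so the inequality between them holds for all $a,b\ne0$. Integration gives $4\Gamma_2(f)\le48\int hf^2\,d\nu$.
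\end{proof}

\begin{lemma}\label{lem:hardy}
Let $k$ be a monotone lattice kernel, and let $f$ be even with $f(0)=0$. Then $\sum_{j\ne0}k(j)h(j)f(j)^2\le136\,\Gamma_2(f)$.
\end{lemma}

\begin{proof}
Put $\tau(a):=\sum_{b\ge a}k(b)$. Since $f$ is even,
\begin{equation}\label{eq:even}
\sum_{a,b\ge1}k(a)k(b)\big(\delta f(a,b)^2+\delta f(-a,b)^2\big)=2\Gamma_2(f).
\end{equation}
For $b\ge a\ge1$ we have $-2f(a)=\delta f(a,b-a)+\delta f(-a,b)$, and so
\[
2f(a)^2\le\delta f(a,b-a)^2+\delta f(-a,b)^2.
\]
Multiply by $k(a)k(b)$ and sum. Since $\delta f(a,0)=0$ and $k(b)\le k(b-a)$ for $b>a$, \eqref{eq:even} yields
\begin{equation}\label{eq:long}
\sum_{a\ge1}k(a)\tau(a)f(a)^2\le\Gamma_2(f).
\end{equation}

Next fix $a\ge1$, and write $j\ge a$ as $j=ma+r$ with $m\ge1$ and $0\le r<a$. Telescoping gives $f(j)=f(r)+mf(a)+\sum_{i=0}^{m-1}\delta f(a,r+ia)$. As $a/j\le1/m$,
\[
\frac{a^2f(j)^2}{3j^2}\le\frac{f(r)^2}{m^2}+f(a)^2+\Big(\frac1m\sum_{i=0}^{m-1}|\delta f(a,r+ia)|\Big)^2 .
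\]
Multiply by $k(j)$ and sum over $j\ge a$. In the first term we use $k(j)\le k(a)$ and $\sum m^{-2}\le2$. In the last term we use $k(j)\le k(r+ia)$, noting that the summand with $r+ia=0$ vanishes. For each $r$ we then apply Hardy's inequality $\sum_{m\ge1}(\frac1m\sum_{i=0}^{m-1}c_i)^2\le4\sum_{i\ge0}c_i^2$. The result is
\[
\frac13\sum_{j\ge a}k(j)\frac{a^2f(j)^2}{j^2}\le2k(a)\sum_{r=1}^{a-1}f(r)^2+\tau(a)f(a)^2+4\sum_{b\ge1}k(b)\,\delta f(a,b)^2 .
\]
Now multiply by $k(a)$ and sum over $a\ge1$. Using $\sum_{a>r}k(a)^2\le k(r)\tau(r)$, \eqref{eq:long} and \eqref{eq:even}, we obtain
\begin{equation}\label{eq:short}
\sum_{j\ge1}k(j)f(j)^2\sum_{a=1}^{j}k(a)\frac{a^2}{j^2}\le3(2+1+8)\,\Gamma_2(f)=33\,\Gamma_2(f).
\end{equation}
Finally, $h(j)\le2\tau(j)+2\sum_{a=1}^jk(a)a^2/j^2$ for $j\ge1$. Counting both signs of $j$, \eqref{eq:long} and \eqref{eq:short} give the constant $4(1+33)=136$.
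\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
By \eqref{eq:levyforms}, $\K(\infty)\ge0$. Let $\psi(\theta)=\int(1-\cos\langle\theta,a\rangle)\,\nu(da)$, and let $f_1,f_2$ be the real and imaginary parts of $e^{i\langle\theta,\cdot\rangle}$. Then \eqref{eq:levyforms} gives
\[
\Gamma(f_1)+\Gamma(f_2)=\psi(\theta),\qquad \Gamma_2(f_1)+\Gamma_2(f_2)=\psi(\theta)^2
\]
(compare \cite{Fon} for stable generators). The function $\psi$ is continuous, vanishes at $0$ and is not identically zero. So it takes arbitrarily small positive values, and $\K(\infty)=0$.

For the lower estimate we use a smoothed version of $1/(h+\kappa)$. It plays the role of the powers $|j|^{\beta-\varepsilon}$ in \cite{SWZ1}. Write $h(a)=H(|a|^2)$, and note that $H(s)$ is nonincreasing while $sH(s)$ is nondecreasing. For $\kappa,\varepsilon>0$ put
\[
g(s):=\frac{s}{(s+\varepsilon)\big(H(s+\varepsilon)+\kappa\big)},\qquad f(a):=g(|a|^2).
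\]
From $|H^{(m)}(s)|\le m!\,H(s)s^{-m}$ we get $g^{(m)}(s)=O((1+s)^{-m})$, so $f\in C_b^\infty$. The function $g$ satisfies the assumptions of Lemma \ref{lem:upper}, and for $a\neq0$ the value $f(a)$ increases to $1/(h(a)+\kappa)$ as $\varepsilon\downarrow0$. Therefore
\[
\Gamma_2(f)+\kappa\Gamma(f)\le12\int(h+\kappa)f^2\,d\nu\le12\int f\,d\nu=12\,L_\nu f .
\]
Thus $CD(-\kappa,N)$ with $N\in(0,\infty)$ implies $\int f\,d\nu\le12N$, and $\varepsilon\downarrow0$ gives $I(\kappa)\le12N$. The case $\kappa=0$ follows from $\N(0)\ge\N(-\kappa)$ and monotone convergence.

For the upper estimate we may assume that $I(\kappa)<\infty$ and $f(0)=0$. Replacing $f$ by its even part preserves $L_\nu f$, and by convexity it does not increase $\Gamma(f)$ or $\Gamma_2(f)$. So let $f$ be even. The Cauchy-Schwarz inequality and Lemma \ref{lem:hardy} give
\[
(L_\nu f)^2\le I(\kappa)\sum_{j\ne0}k(j)(h(j)+\kappa)f(j)^2\le136\,I(\kappa)\big(\Gamma_2(f)+\kappa\Gamma(f)\big).\qedhere
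\]
\end{proof}

\begin{lemma}\label{lem:I}
If $I(\kappa)<\infty$ for some $\kappa\ge0$, then $\nu$ is finite. Moreover, $I(0)<\infty$ if and only if $\int(1+|a|^2)\,d\nu<\infty$.
\end{lemma}

\begin{proof}
The two monotonicity properties of $H$ give
\[
\frac{|b|^2}{|a|^2+|b|^2}\le\min\Big(1,\frac{|b|^2}{|a|^2}\Big)\le\frac{h(a)+\kappa}{h(b)+\kappa}.
\]
If $I(\kappa)<\infty$, choose an annulus $B=\{r\le|b|\le R\}$ with $r>0$ and $\int_{B^c}(h+\kappa)^{-1}d\nu\le\frac12$. Splitting the integral that defines $h(a)$ into $B^c$ and $B$, we find
\[
h(a)\le\tfrac12(h(a)+\kappa)+\nu(B)\min(1,R^2/|a|^2),
\]
that is, $h(a)\le\kappa+2\nu(B)\min(1,R^2/|a|^2)$. Letting $a\to0$ shows that $\nu$ is finite. If $\kappa=0$, we multiply by $|a|^2$ and let $|a|\to\infty$ to obtain $\int|b|^2\,d\nu\le2R^2\nu(B)$. The converse follows from $h(a)\ge H(1)/(1+|a|^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
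(i) If $\nu$ is finite, then $(L_\nu f)^2\le\nu(\IR^d)\|\nabla f\|^2$, so $n=0$. If $n<\infty$, then $\N(-1)<\infty$ by Theorem \ref{thm:shape}. Hence $I(1)<\infty$ by Theorem \ref{thm:levy}, and $\nu$ is finite by Lemma \ref{lem:I}.

(ii) Combine Theorem \ref{thm:levy} for $\kappa=0$ with Lemma \ref{lem:I}.

(iii) By (i) and (ii), $n=0$ and $N_1=\infty$. So $\K$ maps $(0,\infty)$ onto $(-\infty,0)$, and $N=\N(\K(N))\asymp I(|\K(N)|)$. For $j\ge1$ we have $h(j)\asymp j^{-\beta}$ if $\beta<2$, and $h(j)\asymp j^{-2}\log(1+j)$ if $\beta=2$. Splitting the sums at $j=\kappa^{-1/\beta}$, we get, as $\kappa\to0$,
\[
I(\kappa)\asymp\sum_{j\ge1}\frac1{j+\kappa j^{1+\beta}}\asymp\log\frac1\kappa
\qquad\text{and}\qquad
I(\kappa)\asymp\sum_{j\ge1}\frac1{j\log(1+j)+\kappa j^3}\asymp\log\log\frac1\kappa,
\]
respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $f\in C_b^\infty$, and let $\chi\in C_c^\infty$ equal $1$ near $0$. The functions $\chi(\cdot/R)f$, $R\ge1$, are uniformly bounded in $C^2$. So the integrands defining $L_\nu$ and $\Gamma$ are $O(\min(1,|a|^2))$, and the one defining $\Gamma_2$ is $O(\min(1,|a|^2)\min(1,|b|^2))$, uniformly in $R$. Dominated convergence as $R\to\infty$ proves the first claim.

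Every bounded function on $\IZ$ extends to an element of $C_b^\infty(\IR)$. Now let $f$ be as in the second claim. We may assume that $f(0)=0$ and $\Gamma_2(f)<\infty$. Let $T_M(s)=\max(-M,\min(s,M))$ and $f_M=T_M\circ f$. Since $T_M$ is $1$-Lipschitz and $|T_M(s+t)-T_M(s)-T_M(t)|\le2\min(|s|,|t|)$, we have
\[
|\delta f_M(a,b)|\le|\delta f(a,b)|+2\sqrt{|f(a)|\,|f(b)|}.
\]
The right hand side lies in $L^2(\nu\otimes\nu)$, and $|f_M|\le|f|$. Hence the inequality for $f_M$ passes to the limit $M\to\infty$.
\end{proof}

\appendix
\section{Explicit structure of the relevant forms}

Consider first a jump kernel as in Theorem \ref{thm:jump}, and let $f(x)=0$. All double integrals below are taken with respect to the finite measure $p_x(dy)p(y,dz)$. We have
\begin{align*}
2L\Gamma(f)(x)&=\iint(f(z)-f(y))^2-D(x)\int f^2\,dp_x,\\
2\Gamma(f,Lf)(x)&=\iint f(y)(f(z)-f(y))-\Big(\int f\,dp_x\Big)^2,
\end{align*}
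and therefore
\[
2\Gamma_2(f)=\frac12\iint\big(f(z)^2-4f(y)f(z)+3f(y)^2\big)-\frac{D(x)}2\int f^2\,dp_x+\Big(\int f\,dp_x\Big)^2.
\]
The first integrand equals $(f(z)-2f(y))^2-f(y)^2$, so
\begin{equation}\label{eq:lower}
2\Gamma_2(f)\ge-\frac12\int\big(D(x)+D(y)\big)f(y)^2\,p_x(dy).
\end{equation}
With $u=f|_{S_1}$, we have $\iint f(z)^2=\int f^2\,dp_x^{(2)}$ and $\iint f(y)f(z)=\int f\,Eu\,dp_x^{(2)}$. Splitting these two integrals over $S_1$ and $S_2$, and completing the square on $S_2$, we arrive at
\begin{equation}\label{eq:square}
2\Gamma_2(f)=\fa_0(u)+\frac12\int_{S_2}(f-2Eu)^2\,dp_x^{(2)}.
\end{equation}

The formulas \eqref{eq:levyforms} are well known (see, e.g., \cite{SWZ1,SWZ2}), and we recall the argument. Put $\partial_af=f(\cdot+a)-f$. By the symmetry of $\nu$, we have $2\Gamma(f,g)=\int\partial_af\,\partial_ag\,\nu(da)$ at every point. The operator $L_\nu$ commutes with $\partial_a$. It may be taken under the integral, because $\|(\partial_af)^2\|_{C^2}=O(\min(1,|a|^2))$. Hence
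\[
2\Gamma_2(f)=\int\Big(\tfrac12L_\nu\big((\partial_af)^2\big)-\partial_af\,L_\nu\partial_af\Big)\nu(da)=\int\Gamma(\partial_af)\,\nu(da).
\]
Since $\partial_b\partial_af(0)=\delta f(a,b)$, this is \eqref{eq:levyforms}.

\end{document}
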